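\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title{Topological and smooth lifts of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a stable map $f\colon N^n\to M^m$ between closed manifolds ($n\le m$) which lifts to a topological embedding in $M\times\R^k$ need not lift to a smooth embedding. This answers a question of Melikhov, who proved the positive result for $k=1$. We give counterexamples for every $k\ge2$ and every value of $m-n$. When $m=n$, they have only folds and cusps and exist for all $n\ge 2k-1$; for $k=2$ there is also one on the projective plane. For fold maps, we prove that the two lifting problems are equivalent in all dimensions.
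\end{abstract}

\maketitle

\section{Introduction}

In \cite{M1}, Melikhov compares the topological, piecewise linear and smooth versions of the notion of projected embedding. A map $f\colon N\to M$ is called a topological (resp. PL, smooth) $k$-prem if there exists $g\colon N\to\R^k$ such that $(f,g)\colon N\to M\times\R^k$ is a topological (resp. PL, smooth) embedding. For finite-to-one PL maps of compact polyhedra, the first two notions coincide \cite[Theorem A]{M1}. The smooth counterpart is posed as \cite[Problem 1.2]{M1}: \emph{if a stable smooth map $f\colon N^n\to M^m$, with $N$ compact and $m\ge n$, is a topological $k$-prem, is it a smooth $k$-prem?}

The answer is known to be positive when $k=1$ \cite[Theorem B]{M1} and when $f$ is an immersion. By \cite[Theorem 1]{M2}, it is also positive in the metastable range $2(m+k)\ge3(n+1)$, provided that $f$ is a fold map or that $3n-2m\le k$. In this paper we show that the answer is negative for every $k\ge2$.

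In the first part of the paper, we look at the two simplest singularities. We prove that the answer is positive for fold maps, without the metastable restriction (Theorem \ref{folds}). At a cusp, however, a topological lift can be the cone over a non-trivial knot. We use this to construct a stable map $\RP^2\to\RP^2$ which is a topological $2$-prem but not a smooth $2$-prem (Theorem \ref{surface}). The obstruction is the condition of Fox and Milnor \cite{FM} for slice knots. Concordance was applied earlier to $2$-prems, by means of string links, in \cite{M3}. Our example contrasts with the theorem of Yamamoto \cite{Ya} that stable maps from a closed orientable surface to the plane are smooth $2$-prems.

In the second part, we treat an arbitrary $k\ge2$, and the knot invariant is replaced by a cup product. Three disjoint sheets in $\R^k$ satisfy the relation of Arnold and Cohen \cite{Ar,Co} in the cohomology of the configuration space. We show that, when the three sheets come together along cusps, the relation survives for smooth lifts but not for topological ones. Together with Borsuk's theorem on odd maps and Ramsey's theorem, this gives counterexamples with $m=n$ for all $n\ge2k-1$ (Theorem \ref{main}). Obstructions coming from triple points were already known for $k=1$; they go back to Po\'enaru (see the introduction of \cite{M2}). Finally, an unfolding gives counterexamples for any prescribed value of $m-n$ (Corollary \ref{all}).

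All our examples have corank one, so they do lift to smooth immersions in $M\times\R^k$, by a theorem in \cite[\S1]{M1}. Thus the obstruction does not come from the kernel of $df$, which was suggested there as a possible approach to the problem.

\section{Lifts of fold maps}

We begin with the terminology and with the positive result. Throughout, smooth means $C^\infty$.

\begin{definition}
Let $f\colon N\to M$ be a smooth map, with $N$ compact. A \emph{topological lift} of $f$ in $\R^k$ is a continuous map $g\colon N\to\R^k$ which is injective on each fibre of $f$. It is a \emph{smooth lift} if, in addition, $g$ is smooth and $dg_x$ is injective on $\ker df_x$ for all $x\in N$.
\end{definition}

Thus, $f$ is a topological (resp. smooth) $k$-prem exactly when it has a topological (resp. smooth) lift in $\R^k$. We write $\Conf_s(\R^k)$ for the space of ordered $s$-tuples of distinct points of $\R^k$. A topological lift of a trivial covering $X\times\{1,\dots,s\}\to X$ is the same as a continuous map $X\to\Conf_s(\R^k)$.

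A map is \emph{stable} if all sufficiently $C^\infty$-close maps are equivalent to it under diffeomorphisms of the source and the target. We will use Mather's criterion \cite{Ma4,Ma5} (see also \cite{GG}). Given a multigerm $f\colon(N,\Lambda)\to(\R^m,0)$, with $\Lambda$ finite, let $\mathscr E_\Lambda$ be the ring of function germs at $\Lambda$, $\theta_\Lambda$ the module of vector field germs, $\theta(f)=\mathscr E_\Lambda^m$, and $\mathfrak m$ the maximal ideal of the target.

\begin{theorem}[Mather]\label{mather}
A finite-to-one smooth map $f$ from a closed manifold is stable if and only if its multigerm at each fibre $\Lambda$ satisfies
\begin{equation}\label{stab}
\theta(f)=df(\theta_\Lambda)+f^*\mathfrak m\cdot\theta(f)+\R^m,
\end{equation}
where $\R^m$ stands for the constant vector fields.
\end{theorem}

In particular, a map between closed manifolds of the same dimension is stable if each fibre contains at most one singular point, which is a fold or a cusp. Moreover, if $f$ is as in Theorem \ref{mather} and is stable, then so is $f\times\id_{S^1}$.

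\begin{definition}
A smooth map $f\colon N^n\to M^m$, $m\ge n$, is a \emph{fold map} if near each singular point it can be written as
\begin{equation}\label{foldform}
f(u,y,t)=(u,y,t^2,ty),\qquad u\in\R^{2n-m-1},\ y\in\R^{m-n},\ t\in\R.
\end{equation}
\end{definition}

\begin{theorem}\label{folds}
Let $f\colon N\to M$ be a fold map, with $N$ closed. If $f$ is a topological $k$-prem, then it is a smooth $k$-prem.
\end{theorem}

\begin{proof}
Let $\Delta\subset N\times N$ be the closure of the set of pairs of distinct points with the same image. It meets the diagonal along the singular set $\Sigma$ of $f$. In the chart (\ref{foldform}), $\Delta$ consists of the pairs $((u,0,t),(u,0,-t))$. Hence $\Delta$ is a manifold near $\Sigma$, the exchange of factors is a reflection in the hypersurface $\Sigma$, and the first projection embeds a neighbourhood of $\Sigma$ in $N$. An equivariant tubular neighbourhood gives a Riemannian line bundle $L\to\Sigma$ and a smooth embedding $j\colon L\to N$ such that $v\mapsto(j(v),j(-v))$ parametrizes an open neighbourhood of $\Sigma$ in $\Delta$. Since $f(j(v))=f(j(-v))$, the curve $j(L_x)$ is tangent to $\ker df_x$ at $x\in\Sigma$.

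Let $g$ be a topological lift. The set
\[
Z=\Delta\setminus\{(j(v),j(-v)):\|v\|<1\}
\]
is compact and misses the diagonal, so there is $\epsilon>0$ with $\|g(x)-g(x')\|>2\epsilon$ on $Z$. Write $g\circ j=E+O$, with $E$ even and $O$ odd in $v$. Then $O(v)\ne0$ for $v\ne0$. Choose $0<\delta<1$ such that $\|O(v)\|<\epsilon/4$ for $\|v\|\le\delta$.

For $v\in L_x$ we define a linear map $A(v)\colon L_x\to\R^k$. If $\|v\|\ge\delta$, it is given by $A(v)v=O(v)$, so that $A(-v)=A(v)$. If $\|v\|\le\delta$, it is the common value of $A$ on the two vectors of length $\delta$ in $L_x$. Then $A$ is continuous, even and nowhere zero, and $\|A(v)v-O(v)\|<\epsilon/2$.

Approximate $E$ and $A$ by smooth even maps $E'$ and $A'$, with $A'$ nowhere zero, so that $E'(v)+A'(v)v$ is at distance less than $\epsilon$ from $g(j(v))$. By a partition of unity, there is a smooth $g'\colon N\to\R^k$ such that $\|g'-g\|<\epsilon$ and
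\[
g'(j(v))=E'(v)+A'(v)v,\qquad\|v\|\le1.
\]
This map separates the pairs in $Z$. It also separates the remaining pairs of distinct points of $\Delta$, because $g'(j(v))-g'(j(-v))=2A'(v)v$. Finally, its derivative along $j(L_x)$ at $x$ is $A'(0_x)\neq0$. Thus $g'$ is a smooth lift.
\end{proof}

\section{Knotted cusps and the projective plane}

Stable maps of curves are fold maps, so a counterexample must have $n\ge2$. In this section we construct one with $n=m=k=2$. The first step is a knotted lift of the cusp.

\begin{lemma}\label{knotted}
There is a continuous map $g\colon\R^2\to\R^2$ such that
\[
j_1(x,t)=(x,\,t^3-3xt,\,g(x,t))
\]
is injective, is a smooth immersion outside the origin, and its image meets every sphere centred at $0=j_1(0)\in\R^4$ transversally in a trefoil knot of prescribed chirality.
\end{lemma}

\begin{proof}
The trefoil is a two-bridge knot. Hence, as a long knot, it has a position in which the height has just one local maximum and one local minimum. In other words, there is a smooth $G\colon\R\to\R^2$, with $G(t)=(t,0)$ for large $|t|$, such that $t\mapsto(t^3-3t,G(t))$ is an embedded long trefoil. Put
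\[
g(x,t)=\begin{cases}\sqrt x\,G(t/\sqrt x),&x>0,\\ (t,0),&x\le0.\end{cases}
\]
We have $\|g(x,t)-(t,0)\|\le C\sqrt{|x|}$ for some $C$, and $g(x,t)=(t,0)$ near each point with $x=0$ and $t\ne0$. So $g$ is continuous, and it is smooth outside the origin. For each $x$, the curve $t\mapsto j_1(x,t)$ is an injective immersion. This gives the first two assertions.

The map $j_1$ is equivariant for the actions of $\R_{>0}$ with weights $(2,1)$ and $(2,3,1,1)$. Each orbit in $\R^4\setminus\{0\}$ meets each sphere once and transversally. This gives the transversality, and it identifies the hemisphere $x>0$ with the hyperplane $x=1$. If $G$ is replaced by $t\mapsto(t,0)$, the map $j_1$ becomes a smooth embedding, whose link is the unknot. Passing from this map to ours ties a trefoil in a ball of the hyperplane $x=1$. The chirality can be changed by a reflection of the last coordinate.
\end{proof}

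\begin{lemma}\label{square}
Let $\beta$ be a braid on three strings whose permutation is a $3$-cycle. Then the closure of $\beta^2$ is not a slice knot.
\end{lemma}

\begin{proof}
The Alexander polynomial of a closed $3$-braid is, up to a unit, $\det(I-B(t))/(1+t+t^2)$, where $B(t)$ is its reduced Burau matrix (see \cite{Bi}). At $t=-1$, the Burau representation is
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Modulo $2$, it induces an isomorphism from the symmetric group on three letters to $SL_2(\Z/2)$. Hence the matrix $R\in SL_2(\Z)$ of $\beta$ has order $3$ modulo $2$, and $\tr R$ is odd. The determinant of the closure of $\beta^2$ is
\[
|\det(I-R^2)|=|4-(\tr R)^2|.
\]
This number is either equal to $3$ or congruent to $5$ modulo $8$. But the determinant of a slice knot is a square \cite{FM}.
\end{proof}

\begin{theorem}\label{surface}
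There is a stable map $\RP^2\to\RP^2$ which is a topological $2$-prem but not a smooth $2$-prem.
\end{theorem}

\begin{proof}
We regard $\RP^2$ as the quotient of the Riemann sphere by $z\mapsto-1/\bar z$. The map $z\mapsto z^3$ commutes with this involution, and the function $z^2/(1+|z|^2)^2$ is invariant. Thus we have a smooth map
\[
j_0\colon\RP^2\to\RP^2\times\C,\qquad j_0(z)=\left(z^3,\frac{z^2}{(1+|z|^2)^2}\right).
\]
It is injective. Outside the point $z=0$, its first component is a connected $3$-fold covering.

We use the chart $|w|<1$ of the target $\RP^2$. Let $B\subset\C^2$ be the ball of small radius $\rho$ centred at $0$. The image of $j_0$ meets $\partial B$ transversally in the torus knot of type $(3,2)$, which is a trefoil. We construct a surface $N\subset\RP^2\times\C$ as follows. Outside $B$, it is the image of $j_0$. In $\frac12B$, it is the image of the map $j_1$ of Lemma \ref{knotted}, with the same chirality. In between, it is the trace in the concentric spheres of an isotopy between the two trefoils, chosen to fit smoothly at both ends.

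Then $N$ is a smooth submanifold except at $0$, where we take $j_1$ as a chart. With this smooth structure, $N$ is diffeomorphic to $\RP^2$. The projection $f\colon N\to\RP^2$ is smooth and has a cusp at $0$. The projection $g\colon N\to\C$ is a topological lift of $f$. Moreover, if $E$ is the disc $|w|\le2\rho$, we have:
\begin{enumerate}
\item $f$ is a connected $3$-fold covering over a neighbourhood of the M\"obius band $M_0=\RP^2\setminus\mathring E$;
\item $f^{-1}(E)$ is a disc.
\end{enumerate}

Now we make $f$ stable. Let $U'\subset\mathring U$ be two small closed discs around $0$ in $N$. On $U$, the map $f$ has the normal form of the cusp, and it is injective on its singular set. By multijet transversality (see \cite{GG}), an arbitrarily small perturbation, fixed on $U$, has only folds and cusps, and no two of its singular points have the same image except for pairs of folds with transverse images. This map $f'$ is stable, and it still satisfies (1) and (2). The map $(f',g)$ is injective on $U$. It is also injective on $N\setminus\mathring U'$, where it is $C^1$-close to a smooth embedding, and the images of $U'$ and $N\setminus\mathring U$ remain disjoint. So $f'$ is a topological $2$-prem.

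Suppose that $f'$ has a smooth lift $g'$. We may assume that $|g'|<1$. Over the core circle of $M_0$, it defines a braid $\beta$ whose permutation is a $3$-cycle, by (1). Since $\partial M_0$ is homotopic to twice the core, the closed braid over $\partial E$ is the closure of $\beta^2$. By (2), it bounds the smooth disc $(f',g')(f'^{-1}(E))$ in the $4$-ball $E\times\{|z|\le1\}$. This contradicts Lemma \ref{square}.
\end{proof}

\section{The pleated covering}

From now on we fix $k\ge2$, and we put $d=2k-2$ and $S=S^{k-1}$. In this section we describe a way of joining three sheets of a covering by means of folds and cusps, and we compare its topological and smooth lifts.

Let $D\subset\R^d$ be the closed ball of radius $2$. We write its points as $p=(p',y)$, with $y\in\R$, and we put $h(p)=\|p\|^2-1$. Consider
\[
P(p,t)=t^3-3h(p)t+2y,\qquad Y=\{(p,t)\in D\times\R:P(p,t)=0\},
\]
and the projection $\pi\colon Y\to D$. The cubic has three distinct real roots $t_1<t_2<t_3$ exactly when $h^3>y^2$, that is, outside the set
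\[
K=\{p:\|p\|^2\le1+|y|^{2/3}\}\subset\mathring D.
\]
Dividing this inequality by $\|p\|^2$, we see that $K$ is star-shaped, with a continuous radial function. Hence $K$ is a topological ball, and the sets $K_\pm=\partial K\cap\{\pm y\ge0\}$ are discs. In the interior of $K$ there is one real root, which is simple. On $\partial K$ the roots are $y^{1/3}$ (twice) and $-2y^{1/3}$. Thus,
\[
t_2=t_3\ \text{ on }K_+,\qquad t_1=t_2\ \text{ on }K_-.
\]

At a double root $t\neq0$, the derivative of $P$ along the vector $p$ is $-6t-4t^3\neq0$. So $Y$ is smooth there and $\pi$ has a fold. On $K_+\cap K_-=\{\|p\|=1,\ y=0\}$, the functions $h$ and $y$ are part of a coordinate system. So $Y$ is smooth at the triple root and $\pi$ has a cusp. Each fibre contains at most one singular point.

\begin{definition}
Let $T=S\times S$, $S_1=S\times\{*\}$ and $S_2=\{*\}\times S$. We identify $D$ with a standard disc in the open cell $T\setminus(S_1\cup S_2)$. The \emph{pleated covering} of $T$ is the map obtained from $T\times\{1,2,3\}\to T$ by replacing the part over $D$ by $\pi\colon Y\to D$, where the sheet $i$ is glued to the root $t_i$.
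\end{definition}

Over $T\setminus K$ this is a trivial covering. Given a lift $g$, we denote by $g_1,g_2,g_3\colon T\setminus K\to\R^k$ its values on the three sheets. We fix a unit vector $e\in\R^k$. The next lemma says that, in a topological lift, the middle sheet can move freely around the other two.

\begin{lemma}\label{flexible}
For each continuous map $\gamma\colon T\setminus\mathring D\to\R^k\setminus\{0,e\}$, the pleated covering has a topological lift $g$ such that $(g_1,g_2,g_3)$ and $(0,\gamma,e)$ are homotopic as maps $T\setminus\mathring D\to\Conf_3(\R^k)$.
\end{lemma}

\begin{proof}
By the homotopy extension property, it is enough to construct $g$ on $Y$, with the required homotopy class over $\partial D$. On $D\setminus K$ we consider the function
\[
\lambda=\frac{t_2-t_1}{t_3-t_1}\in(0,1).
\]
It tends to $0$ or $1$ at the points of $\partial K$ with $y\ne0$. Since the roots have sum zero, $\lambda=1/2$ if and only if $y=0$. On the closure of $\{p'=0\}\setminus K$ we have $y\ne0$. So there is $0<c<1/2$ such that $|\lambda-1/2|>c$ whenever $p'=0$.

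On $\partial D$ we have $h=3$ and $dt_i/dy=-2/P_t(p,t_i)$. Thus $t_2$ increases with $y$, while $t_1$ and $t_3$ decrease, and $\lambda$ is a strictly increasing function of $y$. It follows that $(p'/\|p'\|,\lambda)$ are coordinates on the band $|\lambda-1/2|\le c$ of $\partial D$, and that the closure of its complement consists of two disjoint discs. After a homotopy, we can assume that $\gamma=\lambda e$ on these discs. Then $\gamma$ defines a continuous map
\[
\Gamma\colon S^{d-2}\times[0,1]\to\R^k,
\]
with $\Gamma(u,\lambda)=\lambda e$ for $|\lambda-1/2|\ge c$, and $\Gamma(u,\lambda)\notin\{0,e\}$ for $0<\lambda<1$.

We set $g(p,t)=te$ on $Y$, except on the middle sheet over $D\setminus K$, where we set
\[
g(p,t_2)=t_1e+(t_3-t_1)\,\Gamma(p'/\|p'\|,\lambda).
\]
This expression equals $t_2e$ when $|\lambda-1/2|\ge c$. Hence $g$ is well defined and continuous near $p'=0$ and near the folds. It is continuous at the cusps because $\Gamma$ is bounded and the three roots tend to $0$ there. It is injective on the fibres because $\Gamma$ avoids $0$ and $e$. Finally, over $\partial D$ we deform $(t_1,t_3)$ linearly to $(0,1)$, keeping the value of $\Gamma$ fixed, and we arrive at $(0,\gamma,e)$.
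\end{proof}

We now show that a smooth lift does not have this freedom. We put
\[
\varphi_{ij}=\frac{g_j-g_i}{\|g_j-g_i\|}\in S,
\]
and we denote by $\delta_r(ij)\in\Z/2$ the degree modulo $2$ of $\varphi_{ij}|_{S_r}$, for $r=1,2$. It is symmetric in $i,j$.

\begin{proposition}\label{rigid}
Let $g$ be a smooth lift in $\R^k$, either of the trivial $3$-fold covering of $T$ or of the pleated covering. Then the vectors
\[
w_r=\big(\delta_r(12)+\delta_r(13),\ \delta_r(23)+\delta_r(13)\big),\qquad r=1,2,
\]
are linearly dependent over $\Z/2$.
\end{proposition}

\begin{proof}
We use cohomology with coefficients in $\Z/2$. Let $\xi,\eta\in H^{k-1}(T)$ be the classes such that $(\xi[S_r],\eta[S_r])=w_r$. Then $(\xi\smile\eta)[T]=\det(w_1,w_2)$, so we have to prove that $\xi\smile\eta=0$. Consider the following closed subsets of the domain of the maps $\varphi_{ij}$:
\[
A=\{\varphi_{12}=-\varphi_{13}\},\qquad B=\{\varphi_{23}=-\varphi_{13}\}.
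\]
They are disjoint, because $g_3-g_1=(g_2-g_1)+(g_3-g_2)$. Two maps to a sphere which are nowhere antipodal are homotopic. Thus, if $\omega$ generates $H^{k-1}(S)$, the class $\varphi_{12}^*\omega+\varphi_{13}^*\omega$ vanishes outside $A$ and the class $\varphi_{23}^*\omega+\varphi_{13}^*\omega$ vanishes outside $B$. For the trivial covering, these classes are $\xi$ and $\eta$. They vanish on two open sets which cover $T$, so their product is zero.

For the pleated covering, we claim that
\begin{equation}\label{closures}
\overline A\cap K_+=\emptyset,\qquad\overline B\cap K_-=\emptyset.
\end{equation}
At a point of $K_+$ with $y>0$, the maps $g_2$ and $g_3$ have the same limit, different from that of $g_1$. Hence $\varphi_{12}-\varphi_{13}\to0$. In the same way, $\varphi_{23}-\varphi_{13}\to0$ at a point of $K_-$ with $y<0$.

Let now $p_0\in K_+\cap K_-$, and extend $g$ to a smooth map $G$ on a neighbourhood of $(p_0,0)$ in $\R^d\times\R$. The vector $\partial/\partial t$ is tangent to $Y$ at this point and spans the kernel of $d\pi$. Since $g$ is a smooth lift, $v=G_t(p_0,0)$ is not zero. For $i<j$ and $p\to p_0$ we have
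\[
\frac{g_j(p)-g_i(p)}{t_j-t_i}=\int_0^1G_t\big(p,\,t_i+u(t_j-t_i)\big)\,du\longrightarrow v.
\]
So $\varphi_{12}$, $\varphi_{13}$ and $\varphi_{23}$ all tend to $v/\|v\|$. This proves (\ref{closures}).

Take $\epsilon>0$ small and put $K'=(1+\epsilon)K$, $K'_\pm=(1+\epsilon)K_\pm$ and $W=T\setminus\mathring K'$. By (\ref{closures}), we have $K'_+\subset W\setminus A$ and $K'_-\subset W\setminus B$. Since $W$ deformation retracts to $S_1\cup S_2$, the two classes above coincide on $W$ with $\xi$ and $\eta$. They come from classes in $H^{k-1}(W,W\setminus A)$ and $H^{k-1}(W,W\setminus B)$, whose product lies in $H^d(W,W)=0$. By restriction, we obtain classes
\[
\xi'\in H^{k-1}(W,K'_+),\qquad\eta'\in H^{k-1}(W,K'_-),
\]
which map to $\xi|_W$ and $\eta|_W$, and such that $\xi'\smile\eta'=0$ in $H^d(W,\partial W)$.

On the other hand, $K'$ is contractible, so we can regard $\xi$ and $\eta$ as elements of $H^{k-1}(T,K')$. Their restrictions to $(W,K'_+)$ and $(W,K'_-)$ must be $\xi'$ and $\eta'$, because $K'_\pm$ are also contractible. Hence $\xi\smile\eta$ maps to zero under the isomorphisms $H^d(T)\cong H^d(T,K')\cong H^d(W,\partial W)$.
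\end{proof}

\section{Equidimensional maps without smooth lifts}

The pleated covering itself has smooth lifts, in which the maps $\varphi_{ij}$ are constant. In this section we place several copies of it inside a larger map, whose monodromy forces some of the degrees to be odd. The steps are the following: we construct the map, we give a topological lift (Lemma \ref{existence}), and we show that a smooth lift would give a solution of a combinatorial problem (Lemma \ref{constraints}) which has none (Lemma \ref{ramsey}).

By Ramsey's theorem \cite{Ra}, there is $s$ such that, for any colouring of the $3$-element subsets of $I=\{1,\dots,s\}$ with two colours, some $5$-element subset has all its triples of the same colour. We fix such an $s$. We identify each $2$-element subset $\tau\subset I$ with the corresponding transposition. The map $f\colon N\to M$ is made of two kinds of blocks, of dimension $2k-1$.

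\medskip
\emph{The blocks $X_{\tau\tau'}$.} There is one for each pair of distinct transpositions $\tau,\tau'$, listed in an arbitrary order. We first define a map $f_{\tau\tau'}$ with target $T$.
\begin{enumerate}
\item If $\tau\cap\tau'=\emptyset$, it is the trivial covering $T\times I\to T$.
\item If $\tau=\{a,b\}$ and $\tau'=\{b,c\}$, it is obtained from the trivial covering by replacing the sheets $a,b,c$ by the pleated covering, with $a,b,c$ in the roles of $1,2,3$.
\end{enumerate}
Choose three distinct points $\theta_0,\theta_1,\theta_2\in S^1$. Let $X_{\tau\tau'}$ be the complement in $T\times S^1$ of thin open product neighbourhoods of the spheres $S_1\times\{\theta_1\}$ and $S_2\times\{\theta_2\}$. Their closures are taken disjoint from each other, from $D\times S^1$ and from $T\times\{\theta_0\}$. The boundary of $X_{\tau\tau'}$ consists of two copies of $S\times S^{k-1}$, in which the first factor is parallel to the removed sphere. We label them by $\tau$ and $\tau'$, respectively. Over $X_{\tau\tau'}$ we take the restriction of $f_{\tau\tau'}\times\id_{S^1}$.

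\medskip
\emph{The blocks $Z_\tau$.} There is one for each transposition $\tau$. Let $Q_\tau$ be the sphere $S^k$ with the interiors of some disjoint round discs removed: one for each $\tau'\ne\tau$, and one more, whose boundary is denoted by $C$. Put
\[
Z_\tau=(S\times Q_\tau)\big/\,(v,z)\sim(-v,z),\quad z\in C.
\]
This is a manifold, because the identification is a free involution of one boundary component. Over it we take the $s$-fold covering
\begin{equation}\label{monodromy}
(S\times Q_\tau\times I)\big/\,(v,z,i)\sim(-v,z,\tau(i)),\quad z\in C.
\end{equation}

\medskip
We glue the boundary component of $X_{\tau\tau'}$ labelled by $\tau$ to the boundary component of $Z_\tau$ which corresponds to $\tau'$, respecting the product structures $S\times S^{k-1}$. We do the same with $\tau$ and $\tau'$ exchanged. Near the boundaries, all the maps are trivial coverings with set of sheets $I$, and we glue the sheets with the same index. We obtain a smooth map $f\colon N\to M$ between closed manifolds of dimension $2k-1$. Each fibre contains at most one singular point, which is a fold or a cusp, so $f$ is stable.

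\begin{lemma}\label{existence}
The map $f$ is a topological $k$-prem.
\end{lemma}

\begin{proof}
For each $\tau=\{a,b\}$, we fix a map $\alpha_\tau\colon S\to\Conf_s(\R^k)$ of the following form. In $\alpha_\tau(v)$, the points $a$ and $b$ are $v$ and $-v$, and the other points are constant and lie outside the closed unit ball. Then $(v,z,i)\mapsto\alpha_\tau(v)_i$ is compatible with (\ref{monodromy}) and gives a topological lift over $Z_\tau$.

We can shrink and translate the moving pair, and $\Conf_{s-1}(\R^k)$ is connected. Hence, up to a reflection of $S$, the map $\alpha_\tau$ is freely homotopic to any map in which $b$ runs once over a small sphere centred at $a$ while all the other points are fixed. The same holds with $a$ and $b$ exchanged.

We claim that $f_{\tau\tau'}$ has a topological lift whose restrictions over $S_1$ and $S_2$ are freely homotopic to $\alpha_\tau$ and $\alpha_{\tau'}$. If $\tau\cap\tau'=\emptyset$, we let the two pairs move independently in two disjoint balls, each one according to its own factor of $T$.

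If $\tau=\{a,b\}$ and $\tau'=\{b,c\}$, choose $\gamma\colon S_1\cup S_2\to\R^k\setminus\{0,e\}$ which is freely homotopic on $S_1$ to a small sphere around $0$, and on $S_2$ to a small sphere around $e$. We extend it to $T\setminus\mathring D$ by means of a retraction and we apply Lemma \ref{flexible}. Then we compose the resulting lift with a diffeomorphism from $\R^k$ to the open unit ball, and we send the remaining sheets to distinct points outside this ball. With the appropriate orientations of the two small spheres, this proves the claim.

The lift of $f_{\tau\tau'}$ gives a lift over $X_{\tau\tau'}$ which does not depend on the coordinate of $S^1$. Over the boundary component labelled by $\tau$, it is a map $S\times S^{k-1}\to\Conf_s(\R^k)$ homotopic to $(v,z)\mapsto\alpha_\tau(v)$, as we see by shrinking the removed neighbourhood to its core. The same holds for $\tau'$. Inserting these homotopies over collars of the boundary components, we obtain a topological lift of $f$.
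\end{proof}

\begin{lemma}\label{constraints}
Suppose that $f$ is a smooth $k$-prem. Then there are numbers $\kappa(ab;c)=\kappa(ba;c)\in\Z/2$, defined for distinct $a,b,c\in I$, such that:
\begin{enumerate}
\item for distinct $a,b,c$, at least one of $\kappa(ab;c)$ and $\kappa(bc;a)$ is $1$;
\item for distinct $a,a',b,b',c$, at least one of
\[
\kappa(aa';b),\quad\kappa(aa';c),\quad\kappa(bb';a),\quad\kappa(bb';c)
\]
is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a smooth lift. Its part over $Z_\tau$ gives maps $g_i\colon S\times Q_\tau\to\R^k$, for $i\in I$, and we define $\varphi_{ij}$ as before. Let $\delta_\tau(ij)$ be the degree modulo $2$ of $\varphi_{ij}$ on $S\times\{z\}$. It does not depend on $z$, because $Q_\tau$ is connected. For $z\in C$ we have $g_i(-v,z)=g_{\tau(i)}(v,z)$, by (\ref{monodromy}). Writing $\tau=\{a,b\}$, we deduce three facts on this sphere.
\begin{itemize}
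\item The map $\varphi_{ab}$ is odd, so $\delta_\tau(ab)=1$, by Borsuk's theorem.
\item For $i,j\notin\tau$, the map $\varphi_{ij}$ factors through $\RP^{k-1}$, so $\delta_\tau(ij)=0$.
\item For $c\notin\tau$, the maps $\varphi_{ac}$ and $\varphi_{bc}$ differ by the antipodal map of the source, so $\delta_\tau(ac)=\delta_\tau(bc)$.
\end{itemize}
We define $\kappa(ab;c)$ as this last common value.

The block $X_{\tau\tau'}$ contains $T\times\{\theta_0\}$, and over it $g$ restricts to a smooth lift of $f_{\tau\tau'}$. The sphere $S_1\times\{\theta_0\}$ can be moved along $S^1$ to the boundary component labelled by $\tau$, without meeting $D\times S^1$. For this we use the arc from $\theta_0$ to $\theta_1$ which avoids $\theta_2$. So the degrees on this sphere are the numbers $\delta_\tau(ij)$. In the same way, the degrees on $S_2\times\{\theta_0\}$ are the numbers $\delta_{\tau'}(ij)$. We now apply Proposition \ref{rigid} to the sheets $a,b,c$.

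For $\tau=\{a,b\}$ and $\tau'=\{b,c\}$, the two vectors are
\[
(1+\kappa(ab;c),\,0)\quad\text{and}\quad(0,\,1+\kappa(bc;a)).
\]
Since they are dependent, we get (1).

For $\tau=\{a,a'\}$ and $\tau'=\{b,b'\}$, suppose that the four numbers in (2) are $1$. Then the degrees for the pairs $(ab,ac,bc)$ are $(1,1,0)$ for $\tau$ and $(1,0,1)$ for $\tau'$. The two vectors are $(0,1)$ and $(1,1)$, which are independent. This contradiction gives (2).
\end{proof}

\begin{lemma}\label{ramsey}
No family $\kappa$ satisfies conditions (1) and (2) of Lemma \ref{constraints}.
\end{lemma}

\begin{proof}
Give the triple $i<j<l$ the colour $\kappa(il;j)$. By the choice of $s$, there are five elements all of whose triples have the same colour. We rename them $1,\dots,5$, in increasing order.

If the colour is $1$, then condition (2) fails for $(a,a',b,b',c)=(2,5,4,1,3)$. If the colour is $0$, then condition (1) gives $\kappa(ij;l)=\kappa(jl;i)=1$ for all $1\le i<j<l\le5$. In this case, condition (2) fails for $(a,a',b,b',c)=(1,2,4,5,3)$.
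\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $k\ge2$ and $n\ge2k-1$, or let $k=n=2$. There is a stable map between closed $n$-manifolds, with only folds and cusps, which is a topological $k$-prem but not a smooth $k$-prem.
\end{theorem}

\begin{proof}
The case $k=n=2$ is Theorem \ref{surface}. For $n=2k-1$, the map $f$ has the required properties, by Lemmas \ref{existence}, \ref{constraints} and \ref{ramsey}. For larger $n$, we take the product of $f$ with the identity of a torus. It is stable, a topological lift of $f$ gives one of the product, and a smooth lift of the product would restrict to a smooth lift of $f$.
\end{proof}

\section{Maps of positive codimension}

The composition of a counterexample with the inclusion $M\subset M\times\R^\ell$ has the same lifts, but it is no longer stable. We recover the stability by unfolding only the new coordinates, so that no new double points appear.

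\begin{proposition}\label{unfold}
Let $f\colon N\to M$ be a stable map between closed $n$-manifolds, with only folds and cusps, and let $\ell\ge1$. There are a sphere $\Pi$ and a stable map of corank at most one
\[
F\colon N\times\Pi\to M\times S^\ell\times\Pi
\]
such that $F$ is a topological (resp. smooth) $k$-prem if and only if $f$ is.
\end{proposition}

\begin{proof}
Embed $N$ in some $\R^q$. By compactness, the dimensions of the algebras $\mathscr E_\Lambda/f^*\mathfrak m\cdot\mathscr E_\Lambda$, where $\Lambda$ is contained in a fibre of $f$, are bounded by some number $\mu$. Each of these algebras is a quotient of the polynomial ring of $\R^q$, so it is spanned by the polynomials of degree at most $\mu$. Let $V$ be the space of polynomial maps $\R^q\to\R^\ell$ of degree at most $\mu$, and consider
\begin{gather*}
\tilde F\colon N\times V\times\R\to M\times\R^\ell\times V\times\R,\\
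\tilde F(x,u,\sigma)=(f(x),u(x),u,\sigma).
\end{gather*}

We check (\ref{stab}) at a fibre $\Lambda\times\{(u_0,\sigma_0)\}$. There $\tilde F$ is an unfolding of $H=(f,u_0)$, whose initial velocities form the space $0\oplus V$. Working modulo the ideal of the parameters, the condition becomes
\[
\theta(H)=dH(\theta_\Lambda)+H^*\mathfrak m\cdot\theta(H)+\R^{n+\ell}+(0\oplus V).
\]
Since $f$ satisfies (\ref{stab}) at $\Lambda$, any element of $\theta(H)=\theta(f)\oplus\mathscr E_\Lambda^\ell$ is congruent, modulo the first three terms, to one of the form $(0,\psi)$. By the choice of $\mu$, we have $\psi\in f^*\mathfrak m\cdot\mathscr E_\Lambda^\ell+V$. So the condition holds.

Let $\Pi$ be the unit sphere of $V\times\R$ and let $F$ be the restriction of $\tilde F$ over $\Pi$, where we regard $\R^\ell$ as an open subset of $S^\ell$. The changes of coordinates
\[
(x,p,r)\mapsto(x,rp),\qquad(y,z,p,r)\mapsto(y,rz,rp),
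\]
with $p\in\Pi$ and $r>0$, identify $F\times\id_{(0,\infty)}$ with the restriction of $\tilde F$ over $(V\times\R)\setminus\{0\}$. Hence $F$ satisfies (\ref{stab}) at all its fibres, and it is stable by Theorem \ref{mather}. The kernel of $dF$ is contained in that of $df$, so $F$ has corank at most one.

If $g$ is a topological (resp. smooth) lift of $f$, then $(x,p)\mapsto g(x)$ is one of $F$. Conversely, over the point $(0,1)\in\Pi$ the map $F$ is $(f,0)$, so a lift of $F$ restricts to a lift of $f$ of the same kind.
\end{proof}

\begin{corollary}\label{all}
Let $k\ge1$ and $\ell\ge0$. The following conditions are equivalent:
\begin{enumerate}
\item for all $n$, every stable map $N^n\to M^{n+\ell}$ between closed manifolds which is a topological $k$-prem is a smooth $k$-prem;
\item $k=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is \cite[Theorem B]{M1}. If $k\ge2$, then (1) fails by Theorem \ref{main} and Proposition \ref{unfold}.
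\end{proof}

\begin{remark}
For $k=2$ and $m=n$, the answer is now known in every dimension: it is positive for $n=1$ and negative for all $n\ge2$. For $k\ge3$ we have not determined the least dimension of a counterexample. For instance, if $k=3$ and $m=n$, the answer is positive for $n\le3$ by \cite[Theorem 1]{M2} and negative for $n\ge5$ by Theorem \ref{main}, and our construction does not cover $n=4$.
\end{remark}

\end{document}
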